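\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\aleq}{\lesssim}
\DeclareMathOperator{\supp}{supp}

\title[Sharp Calder\'on--Zygmund theory for nonlocal equations]{Sharp Calder\'on--Zygmund theory for nonlocal equations with asymptotically translation invariant kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For $s\in(0,1)$, $1\le p\le\infty$ and $\max\{2s-1,0\}<t<\min\{2s,1\}$ we prove interior $W^{t,p}$-regularity for the equation
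\[
\iint (u(x)-u(y))(\varphi(x)-\varphi(y))\,dJ(x,y)=g[\varphi]\quad\forall\varphi\in C_c^\infty(\Omega),
\]
where $J$ is a symmetric, possibly singular, kernel of order $2s$ whose weak blow-up limits are translation invariant. This includes coefficients that are VMO in $x$ and measurable in $x-y$. Our ellipticity condition is both necessary and sufficient.

The upper bound on $t$ is sharp for every $s$, even for continuous coefficients. This proves a conjecture of Fall, Mengesha, Schikorra and Yeepo. For $s>1/2$, a modulus of continuity $\omega$ of the coefficient guarantees $W^{1,p}$-regularity if and only if $\int_0^1\omega(r)^2\,dr/r<\infty$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
Fix $s\in(0,1)$ and an open set $\Omega\subset\R^n$, $n\ge1$, and write $\delta u=u(x)-u(y)$. This paper is about the interior regularity of solutions to
\begin{equation}\label{eq:pde}
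Lu[\varphi]:=\iint\delta u\,\delta\varphi\,dJ=g[\varphi]\qquad\forall\varphi\in C_c^\infty(\Omega),
\end{equation}
where $g$ is a distribution. The \emph{kernel} $J=J(x,dy)\,dx$ is a nonnegative measure on $\D=\{(x,y)\in\R^n\times\R^n:x\ne y\}$, symmetric in $x$ and $y$, such that
\begin{equation}\label{eq:upper}
J(x,\R^n\setminus B(x,r))\le\Lambda r^{-2s}\qquad\text{for all $r>0$ and a.e.\ }x.
\end{equation}
The model case is
\begin{equation}\label{eq:model}
dJ=K(x,y)\,|x-y|^{-n-2s}\,dx\,dy,\qquad K\ge0\text{ bounded and measurable}.
\end{equation}
A nonsymmetric $K$ is replaced by its symmetric part, which does not change $L$. Equations in which the integration runs over a subdomain are included by letting $K$ vanish elsewhere.

Fall, Mengesha, Schikorra and Yeepo \cite[Theorem 1.1]{FMSY} considered coefficients $K(x,|x-y|,\frac{x-y}{|x-y|})$ which, on the diagonal, are continuous in the first two entries and positive on a fixed cone. They showed that $g\in W^{t-2s,p}$ implies $u\in W^{t,p}_\loc$ when
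\begin{equation}\label{eq:range}
\max\{2s-1,0\}<t<\min\{2s,1\}.
\end{equation}
They asked whether continuity can be weakened to a VMO condition, and they conjectured that the restriction $t<1$ is sharp. We settle both points, and we determine which moduli of continuity allow $t=1$.

Our assumptions concern only the blow-ups of $J$. Define $J_{z,r}$ by
\[
\iint F\,dJ_{z,r}=r^{2s-n}\iint F\Big(\frac{x-z}r,\frac{y-z}r\Big)\,dJ,\qquad F\in C_c(\D).
\]
A \emph{tangent} of $J$ in $\Omega$ is a vague limit on $\D$ of $J_{z_i,r_i}$, where $r_i\to0$ and $z_i\to z\in\Omega$. We consider two conditions.
\begin{itemize}
\item[(V)] Every tangent is translation invariant, that is, of the form $dx\,\nu(dh)$ with $h=y-x$.
\item[(E)] None of these measures $\nu$ is concentrated on a hyperplane through the origin.
\end{itemize}
In particular, (E) excludes $\nu=0$.

Throughout, $A^t$ is either a Besov space $B^t_{p,q}$, $1\le p,q\le\infty$, or a Bessel potential space $H^{t,p}$, $1<p<\infty$. Recall that $W^{t,p}=B^t_{p,p}$ for noninteger $t$. We call a measurable function $u$ on $\R^n$ \emph{$p$-admissible} if $u\in W^{t_0,1}_\loc(\Omega)$ for some $t_0>\max\{2s-1,0\}$ and
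\[
x\mapsto\int_{|x-y|\ge\rho}|u(y)|\,J(x,dy)\quad\text{belongs to $L^p_\loc(\Omega)$ for every }\rho>0 .
\]
This tail condition holds if $u\in L^p(\R^n)$. In the model case, every $u\in L^2(\R^n)\cap W^{s,2}_\loc(\Omega)$ is $p$-admissible for all $p$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $J$ satisfy \eqref{eq:upper} and \textup{(V)}, let $t$ satisfy \eqref{eq:range}, and let $A^t$ be any of the spaces above. Then the following are equivalent.
\begin{itemize}
\item[(i)] Condition \textup{(E)} holds.
\item[(ii)] Every $p$-admissible solution of \eqref{eq:pde} with $g\in A^{t-2s}_\loc(\Omega)$ belongs to $A^t_\loc(\Omega)$.
\end{itemize}
\end{theorem}

No coercivity and no pointwise lower bound are assumed. Part (a) of the next corollary contains \cite[Theorem 1.1]{FMSY} and answers the VMO question. Part (b) concerns equations on manifolds, which were treated in \cite{FMSY} for $\phi\in C^{1,\alpha}$.

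\begin{corollary}\label{co:vmo}
In the model case, \textup{(V)}, \textup{(E)}, and hence Theorem~\ref{th:main}\,\textup{(ii)}, hold in each of the following situations.
\begin{itemize}
\item[(a)] For every compact $\Gamma\subset\Omega$,
\begin{gather*}
\lim_{r\to0}\sup_{z\in\Gamma}r^{-3n}\int_{B(0,r)}\iint_{B(z,r)^2}|K(x,x+h)-K(x',x'+h)|\,dx\,dx'\,dh=0,\\
\liminf_{r\to0}\inf_{z\in\Gamma}r^{-2n}\iint_{B(z,r)^2}K\,dx\,dy>0 .
\end{gather*}
\item[(b)] $dJ=1_{\Omega\times\Omega}|\phi(x)-\phi(y)|^{-n-2s}dx\,dy$, where $\phi:\Omega\to\R^m$ is bi-Lipschitz and $\nabla\phi\in\mathrm{VMO}_\loc$.
\end{itemize}
\end{corollary}

The closest earlier result is due to Nowak \cite{N1,N2}, following \cite{MSY}. He obtained $W^{t,p}$-regularity for $2<p<\infty$ and $s\le t<\min\{2s,1\}$ when $K$ is bounded below by a positive constant and is either VMO in both variables or translation invariant. He also asked whether the lower bound is needed away from the diagonal; by (a), it is not. See \cite{DN,LWZ} for further results with $K$ bounded below. Some of these papers also treat nonlinear equations, or small instead of vanishing oscillation, which we do not consider. For singular kernels, Fern\'andez-Real and Ros-Oton \cite{FR} proved a priori H\"older and Schauder estimates for \eqref{eq:pde} when the dependence on $x$ is controlled in total variation. Dong and Ryu \cite{DR} proved $L^p$-estimates for singular kernels independent of $x$.

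For $s>\frac12$, regularity of order $t\ge1$ is governed by a single vector-valued distribution. This is the \emph{drift} $b$, obtained by applying $L$ to the coordinate functions:
\[
b[\varphi]=\iint(x-y)\,\delta\varphi\,dJ .
\]
Let $P_j$ be the Littlewood--Paley projections. We distinguish two cases.
\begin{itemize}
\item[(I)] $t=1$ and $A^t=H^{1,p}=W^{1,p}$, $1<p<\infty$. Let $\cX$ be the space of those $c\in B^{1-2s}_{\infty,\infty}$ which satisfy the vanishing Carleson condition
\[
\kappa_i(c):=\sup_{l\ge i,\ z\in\R^n}\Big(2^{ln}\int_{B(z,2^{-l})}\sum_{j\ge l}|2^{(1-2s)j}P_jc|^2\,dx\Big)^{1/2}\xrightarrow{i\to\infty}0 .
\]
\item[(II)] $1<t<2s$ and $A^t=B^t_{p,q}$, $1\le p,q\le\infty$. Let $\cX=B^{t-2s}_{\infty,q}$.
\end{itemize}

\begin{theorem}\label{th:drift}
Let $s>\frac12$ and assume \eqref{eq:upper}, \textup{(V)} and \textup{(E)}. In case \textup{(I)} or \textup{(II)}, suppose that $\eta b\in\cX$ for all $\eta\in C_c^\infty(\Omega)$. Then a $p$-admissible solution of \eqref{eq:pde} belongs to $A^t_\loc(\Omega)$ if and only if $g\in A^{t-2s}_\loc(\Omega)$.
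\end{theorem}

In case (II) with $p=\infty$ the hypothesis on $b$ is also necessary for this equivalence, as one sees from $u=x_i$. Case (I) leads to the exact threshold for a gradient. By a \emph{modulus} we mean a continuous, nondecreasing, concave function $\omega:[0,\infty)\to[0,1]$ which vanishes exactly at $0$.

\begin{theorem}\label{th:dini}
Let $s>\frac12$ and let $\omega$ be a modulus.
\begin{itemize}
\item[(a)] Suppose $\int_0^1\omega(r)^2\frac{dr}r<\infty$. Let $J$ be as in \eqref{eq:model}, with
\begin{equation}\label{eq:modulus}
|K(x+a,y+a)-K(x,y)|\le C\omega(|a|+|x-y|)
\end{equation}
whenever $x,y,x+a,y+a\in\Omega$, and assume \textup{(E)}. Then, for $1<p<\infty$, every $p$-admissible solution of \eqref{eq:pde} with $g\in H^{1-2s,p}_\loc(\Omega)$ belongs to $W^{1,p}_\loc(\Omega)$.
\item[(b)] Suppose $\int_0^1\omega(r)^2\frac{dr}r=\infty$. Then there is a symmetric $K:\R^{2n}\to[\frac12,\frac32]$ with
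\[
|K(x,y)-K(x',y')|\le\omega(|x-x'|+|y-y'|),
\]
and a solution of $Lu=0$ in $\R^n$, of linear growth and in $C^\alpha_\loc$ for all $\alpha<1$, which is not in $W^{1,1}$ on any ball.
\end{itemize}
\end{theorem}

If $\Omega$ is bounded, the function in (b) lies in $W^{s,2}(\Omega)$ and solves the equation with coefficient $K1_{\Omega\times\Omega}$ and a locally bounded right-hand side. So (b) proves the conjecture of \cite{FMSY}. The upper bound in \eqref{eq:range} is sharp for the remaining values of $s$ too.

\begin{theorem}\label{th:small}
Let $s\le\frac12$. There are a symmetric, uniformly continuous $K:\R^{2n}\to[\frac12,\frac32]$ and a compactly supported $u\in W^{s,2}(\R^n)$ such that $Lu$ is bounded and continuous, but $u\notin B^{2s}_{1,\infty}$. In particular, $u$ belongs to none of the spaces $A^{2s}_\loc(\R^n)$.
\end{theorem}

Gradient estimates for \eqref{eq:pde} were known for H\"older coefficients \cite{FMSY,KNS,FR} and for Dini coefficients \cite{DMN}. For equations in nondivergence form, Liu \cite{Liu} showed that $H^{2s,p}$-estimates can fail for continuous coefficients, Ryu \cite{Ryu} proved them under a Dini condition, and Dong, Jung and Kim \cite{DJK} showed that the square Dini condition is the sharp one. Theorems~\ref{th:dini} and~\ref{th:small} are counterparts for symmetric kernels, but do not follow from those results. For $s>\frac12$, our operator differs from a nondivergence operator by $b\cdot\nabla$, where $b$ is only a distribution, and it is this term that causes the obstruction at $t=1<2s$.

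We do not claim that (V) is necessary for an individual kernel, nor that the Carleson condition is. Some assumption beyond measurability is needed, by the nonlocal Meyers example \cite{BDKL}.

The paper is organized as follows. Section~\ref{s:inv} shows that one polynomial approximately inverts, on an annulus, the symbols of all tangents. In Section~\ref{s:global} we insert the operator $L$ itself into this polynomial and obtain a parametrix at each high frequency. The argument borrows from the method of limit operators \cite{RRS} and from the almost diagonal estimates of \cite{FJ}. In Section~\ref{s:drift} we split off a paraproduct, as in the $T(1)$ theorem \cite{DJ}. Section~\ref{s:proofs} localizes the estimates, and Section~\ref{s:counter} contains the counterexamples. Theorem~\ref{th:dini}\,(b) uses a singular symmetric homeomorphism of the line. The square Dini threshold for such maps goes back to Carleson \cite{Car}, see also \cite{AAN}. What we add is formula \eqref{eq:kernel}, which turns such a map into an exact solution.

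\section{Frequency localization and translation invariant kernels}\label{s:inv}
We begin with notation. Put $\gamma=\min\{s,1-s\}$, so that \eqref{eq:range} reads $|t-s|<\gamma$. Fix a radial $\chi\in C_c^\infty(B(0,2))$ with $\chi=1$ on $B(0,1)$. For $j\ge0$ set
\[
S_j=\chi(2^{-j}D),\qquad P_j=S_j-S_{j-1},\qquad\tilde P_j=S_{j+1}-S_{j-2},
\]
where $S_j=0$ for $j<0$. Then $\tilde P_jP_j=P_j$. For $j\ge2$ the symbols of $P_j$ and $\tilde P_j$ are $\psi(2^{-j}\xi)$ and $\tilde\psi(2^{-j}\xi)$, with $\psi=\chi-\chi(2\,\cdot)$ and $\tilde\psi=\chi(\cdot/2)-\chi(4\,\cdot)$.

Let $Y=\ell^q(L^p)$ if $A^t=B^t_{p,q}$, and $Y=L^p(\ell^2)$ if $A^t=H^{t,p}$. Put $\|(V_j)_{j\ge0}\|_{Y^t}=\|(2^{jt}V_j)\|_Y$, so that $\|u\|_{A^t}\approx\|(P_ju)\|_{Y^t}$. We write $Y_0=\ell^\infty(L^p)$. We use the standard embeddings between these spaces \cite{RS}, among them $B^t_{p,1}\subset A^t\subset B^t_{p,\infty}$.

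If $f$ is a Schwartz function and $f_j=2^{jn}f(2^j\cdot)$, the mean value theorem gives, for every $N$,
\begin{equation}\label{eq:bump}
|f_j(z-x)-f_j(z-y)|\aleq\min\{1,2^j|x-y|\}\sum_{\xi\in\{x,y\}}2^{jn}(1+2^j|z-\xi|)^{-N}.
\end{equation}
We denote the last sum, for $N=n+2$, by $\Phi_j(z;x,y)$. For $l\in\Z$ let $J^{(l)}$ be the restriction of $2^{-2sl}J$ to $\{2^{-l-1}<|x-y|\le2^{-l}\}$. By \eqref{eq:upper} and symmetry, both marginals of $J^{(l)}$ are at most $4\Lambda\,dx$.

\begin{lemma}\label{la:diff}
For $0<\tau<1$, $1\le p\le\infty$ and $l\in\Z$,
\[
\|\delta u\|_{L^p(J^{(l)})}\aleq\min\{1,2^{-\tau l}\}\|u\|_{B^\tau_{p,\infty}}.
\]
If $\tau>s-\gamma$, then $L$ maps $B^\tau_{p,\infty}$ continuously into $\mathcal S'$, and $Lu=\sum_kLP_ku$.
\end{lemma}
\begin{proof}
From $P_ku=\tilde P_kP_ku$, \eqref{eq:bump} and the bound on the marginals, $\|\delta P_ku\|_{L^p(J^{(l)})}\aleq\min\{1,2^{k-l}\}\|P_ku\|_p$. Summing over $k$ gives the estimate. If $\tau>s-\gamma$, there is $\sigma\in(0,1)$ with $\tau+\sigma>2s$. H\"older's inequality on each $J^{(l)}$ then gives $\iint|\delta u||\delta\varphi|\,dJ\aleq\|u\|_{B^\tau_{p,\infty}}\|\varphi\|_{B^\sigma_{p',\infty}}$. Finally, $S_ku\to u$ in $B^{\tau'}_{p,\infty}$ for $\tau'<\tau$.
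\end{proof}

In particular, \eqref{eq:pde} converges absolutely for admissible $u$: use the lemma with $p=1$ for small $|x-y|$, and the tail condition for the rest.

Let $0<\beta\le s$. For an operator with integral kernel $T(z,w)$, let $\|T\|_j$ be the larger of the numbers
\[
\sup_z\int|T(z,w)|(1+2^j|z-w|)^\beta dw,\qquad\sup_w\int|T(z,w)|(1+2^j|z-w|)^\beta dz .
\]
This norm is submultiplicative and dominates the operator norm on every $L^p$. Moreover $\|T\|_j\le\|T\|_{j+a}\le2^{\beta a}\|T\|_j$ for $a\ge0$.

\begin{lemma}\label{la:schur}
\textup{(i)} If $k\le j$, $G$ is nondecreasing, and
\[
|T(z,w)|\le\iint G(|x-y|)\,\Phi_j(z;x,y)\,\Phi_k(w;x,y)\,dJ,
\]
then $\|T\|_k\aleq\sum_{l\in\Z}2^{2sl}G(2^{-l})(1+2^{k-l})^\beta$.

\textup{(ii)} For $f,\tilde f\in C_c^\infty(\R^n)$ and $j,k\ge0$,
\[
\|f(2^{-j}D)L\tilde f(2^{-k}D)\|_{\min\{j,k\}}\aleq(1+|j-k|)\,2^{s(j+k)-\gamma|j-k|}.
\]
The constants depend on $J$ only through $\Lambda$.
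\end{lemma}
\begin{proof}
(i) For $\xi,\xi'\in\{x,y\}$ we have
\[
1+2^k|z-w|\le(1+2^j|z-\xi|)(1+2^k|x-y|)(1+2^k|\xi'-w|).
\]
Insert this, integrate first in $w$ (or in $z$), and then against each $J^{(l)}$.

(ii) By symmetry assume $k\le j$. The kernel is $\iint\delta[\check f_j(z-\cdot)]\,\delta[\check{\tilde f}_k(\cdot-w)]\,dJ$. So (i) applies with $G(h)=C\min\{1,2^jh\}\min\{1,2^kh\}$. The ranges $l\le k$, $k<l\le j$ and $l>j$ contribute at most a constant times $2^{2sk}$, $\sum_{k<l\le j}2^{k+(2s-1)l}$ and $2^{k+(2s-1)j}$. It remains to note that $\max\{2^{2sk},2^{k+(2s-1)j}\}=2^{s(j+k)-\gamma(j-k)}$.
\end{proof}

Let $\cK$ be the set of all kernels satisfying \eqref{eq:upper}, with the vague topology. It is invariant under $J\mapsto J_{z,r}$. It is also compact and metrizable, because \eqref{eq:upper} amounts to $J(\{x\in O,\ |x-y|>r\})\le\Lambda r^{-2s}|O|$ for open $O$, and this passes to vague limits. We write $L^J$ to show the dependence on $J$. From now on $\beta<\gamma$.

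\begin{lemma}\label{la:cont}
Let $T^J$ be a fixed finite sum of finite products of operators $f(D)$ and $f(D)L^J\tilde f(D)$ with $f,\tilde f\in C_c^\infty$. If $J_i\to J$ in $\cK$, then for every $z$
\[
\int\big(|(T^{J_i}-T^J)(z,w)|+|(T^{J_i}-T^J)(w,z)|\big)(1+|z-w|)^\beta dw\to0 .
\]
\end{lemma}
\begin{proof}
The kernels of the factors are uniformly bounded. By Lemma~\ref{la:schur}, so are their norms $\|\cdot\|_0$ taken with the exponent $s$ in place of $\beta$. The same then holds for products. Since $\beta<s$, the integrals over $|z-w|>R$ are uniformly small for large $R$. By dominated convergence it therefore suffices to prove pointwise convergence of the kernels and, for the same reason, to do so for a single factor.

For fixed $z,w$, the kernel of $f(D)L^J\tilde f(D)$ is $\iint F\,dJ$, where $F$ is continuous and $|F|\aleq\min\{1,|x-y|^2\}\Phi_0(z;x,y)$. The integral of this bound outside a large compact subset of $\D$ is small, uniformly in $J\in\cK$. So vague convergence applies.
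\end{proof}

Let $\cK_\lambda$ be the set of translation invariant kernels $dx\,\nu(dh)$ in $\cK$ such that
\[
\int_{|h|<1}|e\cdot h|^2\,d\nu\ge\lambda\qquad\text{for all unit vectors }e.
\]
For a translation invariant kernel, $\nu$ is even and $L=m(D)$ with $m(\xi)=2\int(1-\cos\xi\cdot h)\,d\nu$.

\begin{lemma}\label{la:ell}
Assume \textup{(V)} and \textup{(E)}, and let $\Gamma\subset\Omega$ be compact. There is $\lambda>0$ such that all tangents obtained with $z_i\in\Gamma$ belong to $\cK_\lambda$.
\end{lemma}
\begin{proof}
These tangents form the set $\bigcap_{\rho>0}\overline{\{J_{z,r}:z\in\Gamma,\ r<\rho\}}$, which is compact and invariant under dilations. If the claim fails, compactness and lower semicontinuity give one of them, and a unit vector $e$, with $\nu(B(0,1)\setminus e^\perp)=0$. By dilation we may replace $B(0,1)$ by $B(0,R)$ for any $R$. A limit as $R\to\infty$ is concentrated on $e^\perp$, contrary to (E).
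\end{proof}

Let $\cW$ be the Banach algebra of Fourier transforms of measures $\mu$, with the norm $\int(1+|x|)^\beta d|\mu|$.

\begin{lemma}\label{la:poly}
For all $\lambda,\eps>0$ there is a polynomial $Z$ such that $\|\psi\,(1-mZ(m))\|_\cW\le\eps$ for the symbol $m$ of every kernel in $\cK_\lambda$.
\end{lemma}
\begin{proof}
Split $m=m_0+m_1$ according to $|h|<1$ and $|h|\ge1$. On $\supp\psi$ we have $m_0\ge c\lambda$, and each derivative of $m_0$ is bounded uniformly in $\nu$. Hence, for $T>0$,
\[
\|\psi e^{-Tm_0}\|_\cW\aleq\|\psi e^{-Tm_0}\|_{C^{n+2}}\aleq(1+T)^{n+2}e^{-c\lambda T}.
\]
Let $\nu_1$ be the restriction of $2T\nu$ to $\{|h|\ge1\}$. Then $e^{-Tm_1}$ is the Fourier transform of the probability measure $e^{-\nu_1(\R^n)}\sum_k\nu_1^{*k}/k!$. Since $|x|^\beta$ is subadditive, its $\beta$-th moment is at most $\int|h|^\beta d\nu_1\aleq T$. So we can fix $T$, independently of $\nu$, with $\|\psi e^{-Tm}\|_\cW\le\eps/2$.

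On $\supp\psi$ the symbol $m$ equals $\chi(\cdot/2)^2m$, which is uniformly bounded in $\cW$ by Lemma~\ref{la:schur}. We may therefore take for $1-xZ(x)$ a Taylor polynomial of $e^{-Tx}$ of sufficiently high degree.
\end{proof}

\section{Estimates in the whole space}\label{s:global}
In this section and the next we assume that, for some $\lambda>0$,
\begin{equation}\label{eq:uniform}
\text{every limit of $J_{z_i,r_i}$ with $r_i\to0$ and arbitrary $z_i\in\R^n$ belongs to }\cK_\lambda .
\end{equation}

\subsection{A parametrix at each frequency}
Given $\eps>0$, take $Z$ from Lemma~\ref{la:poly} and define
\[
Q_j=2^{-2sj}Z\big(2^{-2sj}S_{j+1}LS_{j+1}\big),\qquad E_{jk}=(P_j-Q_jP_jL)\tilde P_k .
\]
By Lemma~\ref{la:schur},
\begin{equation}\label{eq:Q}
\|2^{2sj}Q_j-Z(0)\|_j\le C_\eps .
\end{equation}
If $u\in B^\tau_{p,\infty}$ with $\tau>s-\gamma$, then Lemmas~\ref{la:diff} and~\ref{la:schur} give, with convergence in $L^p$,
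\begin{equation}\label{eq:identity}
P_ju=Q_jP_jLu+\sum_{k\ge0}E_{jk}P_ku .
\end{equation}

\begin{proposition}\label{pr:freeze}
For all $j,k\ge0$,
\begin{equation}\label{eq:far}
\|E_{jk}\|_{\min\{j,k\}}\le C_\eps(1+|j-k|)\,2^{s(k-j)-\gamma|k-j|}.
\end{equation}
Moreover, for every $d\in\Z$, with $C$ independent of $\eps$,
\begin{equation}\label{eq:near}
\limsup_{j\to\infty}\|E_{j,j+d}\|_j\le C\eps\,1_{\{|d|\le2\}} .
\end{equation}
\end{proposition}
\begin{proof}
The first estimate follows from Lemma~\ref{la:schur}, \eqref{eq:Q}, and $P_j\tilde P_k=0$ for $|j-k|\ge3$. For large $j$, the change of variables $x\mapsto z+2^{-j}x$ transforms $E_{j,j+d}$ into
\[
T^{J'}=\Big(\psi(D)-Z\big(\chi(D/2)L^{J'}\chi(D/2)\big)\psi(D)L^{J'}\Big)\tilde\psi(2^{-d}D),\qquad J'=J_{z,2^{-j}} .
\]
Thus $\|E_{j,j+d}\|_j=\sup_z\mathcal N(J_{z,2^{-j}})$, where $\mathcal N(J')$ is the larger of the integrals of $|T^{J'}(0,w)|$ and $|T^{J'}(w,0)|$ against $(1+|w|)^\beta dw$.

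By Lemma~\ref{la:cont}, $\mathcal N$ is continuous on the compact space $\cK$. By \eqref{eq:uniform}, the left side of \eqref{eq:near} is therefore at most $\sup_{\cK_\lambda}\mathcal N$. For $J'\in\cK_\lambda$, the operator $T^{J'}$ is the multiplier $\psi\,(1-mZ(m))\,\tilde\psi(2^{-d}\cdot)$. It vanishes for $|d|\ge3$, and otherwise has norm at most $C\eps$ in $\cW$.
\end{proof}

\subsection{Improved regularity via a Neumann series}
We use the vector-valued Calder\'on--Zygmund theorem \cite{RRT}. It says that a bounded operator between Hilbert space valued $L^2$ spaces, whose kernel and transposed kernel satisfy H\"ormander's condition, is bounded on $L^p$ for $1<p<\infty$. Its norm is controlled by the $L^2$ norm and the H\"ormander constants.

\begin{lemma}\label{la:matrix}
Suppose $T_{jk}=S_{j+2}T_{jk}S_{k+2}$ for $j,k\ge0$. Then the norm of $V\mapsto(\sum_kT_{jk}V_k)_j$ on $Y^t$ is at most
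\[
C\sum_{d\in\Z}2^{-td+\beta|d|}\sup_j\|T_{j,j+d}\|_{\min\{j,j+d\}} .
\]
\end{lemma}
\begin{proof}
Fix $d$, and put $T_j=T_{j,j+d}$ and $i=\max\{j,j+d\}+3$, so that $T_j=S_iT_jS_i$. It suffices to show that $(V_j)\mapsto(T_jV_j)$ has norm at most $C$ on $Y$ if $\|T_j\|_i\le1$ for all $j$. This is clear for $\ell^q(L^p)$, hence for $L^2(\ell^2)$. With $\rho=|w-w'|$ we have
\[
\int_{|z-w|>2\rho}|T_j(z,w)-T_j(z,w')|\,dz\aleq\min\{2^i\rho,(2^i\rho)^{-\beta}\}.
\]
The first bound comes from $T_j=T_jS_i$, and the second from the weight in $\|T_j\|_i$. The sum over $j$ is bounded independently of $\rho$ and $d$. The same holds for the transposes, and the case $L^p(\ell^2)$ follows.
\end{proof}

\begin{theorem}\label{th:global}
Assume \eqref{eq:uniform} and $s-\gamma<\tau<t<s+\gamma$. If $u\in B^\tau_{p,\infty}$ and $Lu\in A^{t-2s}$, then $u\in A^t$ and
\[
\|u\|_{A^t}\le C\big(\|Lu\|_{A^{t-2s}}+\|u\|_{L^p}\big).
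\]
\end{theorem}
\begin{proof}
Choose $\beta$ with $|t-s|,|\tau-s|<\gamma-\beta$. Put $(\bE V)_j=\sum_kE_{jk}V_k$ for $j\ge j_0$, and $(\bE V)_j=0$ for $j<j_0$. By \eqref{eq:far}, the series in Lemma~\ref{la:matrix} has a summable majorant independent of $j_0$. By \eqref{eq:near} and dominated convergence, the norms of $\bE$ on $Y^t$ and on $Y_0^\tau$ have upper limit at most $C\eps$ as $j_0\to\infty$. Choose first $\eps$ and then $j_0$ so that both norms are at most $\frac12$.

By \eqref{eq:identity}, the sequence $U=(P_ju)\in Y_0^\tau$ satisfies $U=G+\bE U$, where $G_j=Q_jP_jLu$ for $j\ge j_0$ and $G_j=P_ju$ for $j<j_0$. By \eqref{eq:Q} and Lemma~\ref{la:matrix}, $\|G\|_{Y^t}\aleq\|Lu\|_{A^{t-2s}}+\|u\|_p$. The series $\sum_{i\ge0}\bE^iG$ converges to $U$ in $Y_0^\tau$, and it also converges in $Y^t$. Hence $\|U\|_{Y^t}\le2\|G\|_{Y^t}$.
\end{proof}

\section{Estimates for \texorpdfstring{$t\ge1$}{t>=1}: separating the drift}\label{s:drift}
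Let $s>\frac12$ and assume that we are in case (I) or (II). In both cases $L^\infty\subset\cX\subset B^{1-2s}_{\infty,\infty}$. Write $b_j=P_jb$. The restriction $t<1$ above came from the terms with $k\ll j$. These terms improve once the drift is removed.

\begin{lemma}\label{la:taylor}
Let $\beta<2s-1$ and $k<j$. Then $R_{jk}:=P_jL\tilde P_k-b_j\cdot\nabla\tilde P_k$ satisfies $R_{jk}=S_{j+2}R_{jk}S_{k+2}$ and $\|R_{jk}\|_k\aleq2^{2sk}$.
\end{lemma}
\begin{proof}
The first claim follows from the supports of the symbols. Let $f_j$ and $\tilde f_k$ be the convolution kernels of $P_j$ and $\tilde P_k$. Then $R_{jk}(z,w)=\iint\delta[f_j(z-\cdot)]\,F\,dJ$, where
\[
F=\tilde f_k(x-w)-\tilde f_k(y-w)-\nabla\tilde f_k(z-w)\cdot(x-y).
\]
Put $h=|x-y|$. Use Taylor's formula if $2^kh\le1$, and estimate the three terms separately otherwise. For either choice of $\xi\in\{x,y\}$ this gives
\[
|F|\aleq(1+2^j|z-\xi|)^{n+3}\,2^kh\,\min\{1,2^k(h+2^{-j})\}\,\Phi_k(w;x,y).
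\]
The first factor is absorbed by \eqref{eq:bump} with $N=2n+5$. Since $\min\{1,2^jh\}(h+2^{-j})\le2h$, Lemma~\ref{la:schur}\,(i) applies with $G(h)=C2^kh\min\{1,2^kh\}$. The resulting sum is $O(2^{2sk})$, because $1+\beta<2s<2$.
\end{proof}

The next lemma is a form of the classical paraproduct estimate. In case (II), let $\kappa_i(c)$ be the $\ell^q$ norm of $(2^{j(t-2s)}\|P_jc\|_\infty)_{j\ge i}$.

\begin{lemma}\label{la:para}
Let $c\in\cX$. For $i\ge M\ge0$ and $f\in L^p$,
\begin{equation}\label{eq:para}
\|(P_jc\;S_{j-M}f)_{j\ge i}\|_{Y^{t-2s}}\le C_M\,\kappa_i(c)\,\|f\|_p .
\end{equation}
If $\tau>2s-1$, then $\|wc\|_{A^{t-2s}}\le C(c,\tau)\|w\|_{B^\tau_{p,\infty}}$ for all $w\in C_c^\infty$.
\end{lemma}
\begin{proof}
In case (II), \eqref{eq:para} is immediate. In case (I), put $a_j=2^{(1-2s)j}P_jc$ and $\kappa=\kappa_i(c)$. Placing $|a_j|^2dx$ at height $2^{-j}$, $j\ge i$, gives a Carleson measure of norm $O(\kappa^2)$. So the case $p=2$ is Carleson's embedding theorem \cite[Chapter II]{St}. Since $a_j=S_{j+1}a_j$, we also have $|a_j|+2^{-j}|\nabla a_j|\aleq\kappa$. The $\ell^2$-valued kernel of $f\mapsto(a_jS_{j-M}f)_{j\ge i}$ thus has gradient at most $C_M\kappa|x-y|^{-n-1}$ in both variables. The Calder\'on--Zygmund theorem gives \eqref{eq:para}.

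For the product, write $wc=\sum_{j\ge3}P_jc\,S_{j-3}w+\sum_{k\ge0}P_kw\,S_{k+2}c$. The terms of the first sum have spectrum in dyadic annuli, so \eqref{eq:para} bounds this sum in $A^{t-2s}$. The second sum converges in $L^p\subset A^{t-2s}$, because $\|S_{k+2}c\|_\infty\aleq2^{(2s-1)k}$.
\end{proof}

\begin{theorem}\label{th:global2}
Assume \eqref{eq:uniform} and $b\in\cX$. Let $u\in B^\tau_{p,\infty}$ with $2s-1<\tau<1$. Then $u\in A^t$ if and only if $Lu\in A^{t-2s}$.
\end{theorem}
\begin{proof}
Choose $\beta<\min\{\gamma,\,2s-t,\,\tau-2s+1\}$. We have
\[
P_jLu=b_j\cdot S_{j-1}\nabla u+\sum_{k<j}R_{jk}P_ku+\sum_{k\ge j}P_jL\tilde P_kP_ku .
\]
If $u\in A^t$, then $\nabla u\in L^p$. After multiplication by $2^{-2sj}$, all three terms are then in $Y^t$, by \eqref{eq:para} and Lemmas~\ref{la:schur}, \ref{la:matrix} and~\ref{la:taylor}. So $Lu\in A^{t-2s}$.

Conversely, let $Lu\in A^{t-2s}$, and let $U$ and $G\in Y^t$ be as in the proof of Theorem~\ref{th:global}. Take $j_0\ge M\ge3$. Define $\bE'$ like $\bE$, but with $E_{jk}$ replaced by $-Q_jR_{jk}$ when $k\le j-M$. Then \eqref{eq:identity} becomes $U=G+\bE'U-\Pi U$, where
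\[
(\Pi V)_j=1_{\{j\ge j_0\}}\,Q_j\Big(b_j\cdot S_{j-M}\nabla\sum_k\tilde P_kV_k\Big).
\]
Apply Lemma~\ref{la:matrix}, with Proposition~\ref{pr:freeze} for $d>-M$ and Lemma~\ref{la:taylor} for $d\le-M$. As $j_0\to\infty$, the norms of $\bE'$ on $Y^t$ and $Y_0^\tau$ have upper limit at most $C\eps+C_\eps2^{-M(2s-t-\beta)}$.

Since $\|b_j\|_\infty\aleq2^{(2s-1)j}$, the norm of $\Pi$ on $Y_0^\tau$ is at most $C_\eps2^{-M(1-\tau)}$. Also $\|\nabla\sum_k\tilde P_kV_k\|_p\aleq\|V\|_{Y^t}$, by the Littlewood--Paley inequality in case (I) and by summation in case (II). Hence, by \eqref{eq:para}, the norm of $\Pi$ on $Y^t$ is at most $C_{\eps,M}\kappa_{j_0}(b)$.

Except in case (II) with $q=\infty$, we have $\kappa_{j_0}(b)\to0$. Choosing $\eps$, $M$ and $j_0$ in this order makes $\bE'-\Pi$ a contraction on both spaces. The Neumann series gives $U\in Y^t$.

In the remaining case, first apply this result in $B^{t'}_{p,1}$ with $1<t'<t$. It gives $\nabla u\in L^p$, so $\Pi U\in Y^t$ by \eqref{eq:para}. Now sum the Neumann series of $\bE'$ with the datum $G-\Pi U$.
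\end{proof}

\section{Proof of main results}\label{s:proofs}
We first set up the localization. Assume (V) and (E). Given $\eta\in C_c^\infty(\Omega)$, choose $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ within some distance $\rho>0$ of $\supp\eta$. With $dJ_0=|x-y|^{-n-2s}dx\,dy$, define
\[
\tilde J=\zeta(x)\zeta(y)\,J+(1-\zeta(x)\zeta(y))\,J_0,\qquad\tilde L=L^{\tilde J}.
\]
A limit of $\tilde J_{z_i,r_i}$ is either $J_0$ or a convex combination of $J_0$ and a tangent of $J$ obtained with $z_i\in\supp\zeta$. By Lemma~\ref{la:ell}, $\tilde J$ satisfies \eqref{eq:uniform}, after enlarging $\Lambda$.

Let $u$ be a $p$-admissible solution and suppose that $w:=\zeta u\in B^\tau_{p,\infty}$ for some $\tau\in(s-\gamma,1)$. The integrals defining $\tilde Lw[\eta\varphi]$ and $Lu[\eta\varphi]$ agree on $\{|x-y|<\rho\}$. Hence
\begin{equation}\label{eq:loc1}
\eta\tilde Lw-\eta g=2\eta(x)\Big(\int_{|x-y|\ge\rho}\delta w\,\tilde J(x,dy)-\int_{|x-y|\ge\rho}\delta u\,J(x,dy)\Big)\in L^p,
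\end{equation}
by Schur's test and the tail condition. Since $\eta u=\eta w$, expanding the differences gives
\begin{equation}\label{eq:loc2}
\tilde L(\eta u)=\eta\tilde Lw+\mathcal Cw,\qquad\mathcal Cw[\varphi]:=\iint\delta\eta\,\big(w(y)\,\delta\varphi-\varphi(y)\,\delta w\big)\,d\tilde J .
\end{equation}
By Lemma~\ref{la:diff}, $|\mathcal Cw[\varphi]|\aleq\|w\|_{B^\tau_{p,\infty}}\|\varphi\|_{B^\sigma_{p',\infty}}$ for every $\sigma\in(s-\gamma,1)$. Testing with $P_j\varphi$, we get
\begin{equation}\label{eq:loc3}
\|\mathcal Cw\|_{B^{-\sigma}_{p,\infty}}\aleq\|w\|_{B^\tau_{p,\infty}} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}, \textup{(i)}$\Rightarrow$\textup{(ii)}]
Suppose first that $u\in B^\tau_{p,\infty,\loc}(\Omega)$ for some $\tau\in(s-\gamma,t)$. By \eqref{eq:range} we can take $\sigma<2s-t$ in \eqref{eq:loc3}. Then \eqref{eq:loc1}--\eqref{eq:loc3} show that $\tilde L(\eta u)\in A^{t-2s}$. Theorem~\ref{th:global} gives $\eta u\in A^t$, as required.

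In general, fix $s-\gamma<\tau<\tau_1<\min\{t_0,t\}$. We know that $u\in B^\tau_{r,\infty,\loc}$ for $r=1$. Suppose this holds for some $r\le p$. Then $u$ is $r$-admissible and $g\in B^{\tau_1-2s}_{r,\infty,\loc}$, so the first step gives $u\in B^{\tau_1}_{r,\infty,\loc}$. By Sobolev embedding, $u\in B^\tau_{\tilde r,\infty,\loc}$ whenever $0\le\frac1r-\frac1{\tilde r}\le\frac{\tau_1-\tau}n$. After finitely many steps we reach $r=p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, \textup{(ii)}$\Rightarrow$\textup{(i)}]
Suppose that $J_{z_i,r_i}$, with $z_i\to z\in\Omega$, converges to a tangent whose measure $\nu$ is concentrated on $e^\perp$, $|e|=1$. Passing to a subsequence and dilating the tangent, we may assume $r_i=2^{-j_i}$. We may work with complex functions, and take a real or imaginary part at the end.

Fix $\phi\ne0$ with $\hat\phi\in C_c^\infty(B(0,1))$. For $0<\theta\le\frac14$ put $f(x)=e^{\mathrm ie\cdot x}\phi(\theta x)$. The symbol of the tangent satisfies $m(\xi+e)=m(\xi)$. Estimating second differences of $\phi(\theta\,\cdot)$, we get
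\[
\|m(D)f\|_p\aleq\|f\|_p\int\min\{1,\theta^2|h|^2\}\,d\nu\aleq\theta^{2s}\|f\|_p .
\]
Let $u_i=f(2^{j_i}(\cdot-z_i))$, so that $u_i=\tilde P_{j_i}u_i$. Then
\[
\frac{\|Lu_i\|_{B^{t-2s}_{p,1}}}{2^{tj_i}\|u_i\|_p}=\sum_{d\ge-j_i}2^{d(t-2s)}\,\frac{\|P_{j_i+d}Lu_i\|_p}{2^{2sj_i}\|u_i\|_p}.
\]
By Lemma~\ref{la:schur}, the terms are at most $C(1+|d|)2^{d(t-s)-\gamma|d|}$, which is summable. By Lemma~\ref{la:cont}, $\psi(2^{-d}D)L^{J_{z_i,r_i}}f$ converges to $\psi(2^{-d}D)m(D)f$ in $L^1$, and so in $L^p$ by Bernstein's inequality. The limit vanishes for $|d|\ge2$. Hence the quotient has limit $O(\theta^{2s})$.

Let $\eta\in C_c^\infty(\Omega)$ equal $1$ near $z$. For $k\ge2$ take $\theta=2^{-k}$ and $i$ large. A multiple $v_k$ of $u_i$, with level $j(k)=j_i$, then satisfies
\[
2^{tj(k)}\|v_k\|_p=k,\qquad\|Lv_k\|_{B^{t-2s}_{p,1}}\aleq k2^{-2sk},\qquad\|(1-\eta)v_k\|_{W^{2,p}}\le2^{-k}.
\]
The last bound uses the rapid decay of $f$. We can also arrange $j(k+1)\ge j(k)+10$. The series $u=\sum_kv_k$ converges in $B^\tau_{p,1}$ for every $\tau<t$. So $u$ is $p$-admissible and $Lu\in B^{t-2s}_{p,1}\subset A^{t-2s}$. But $u\notin B^t_{p,\infty}$, while $(1-\eta)u\in W^{2,p}$. Thus $\eta u\notin A^t$, and (ii) fails.
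\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:vmo}]
(a) A tangent has as its coefficient the symmetric part of a weak-$*$ limit $K_\infty$ of $K(z_i+r_ix,z_i+r_iy)$. The first condition, used with $r=Rr_i$ for every $R$, shows that $K_\infty(x,x+h)$ does not depend on $x$. The second shows that $K_\infty\not\equiv0$. A nonzero absolutely continuous measure is not concentrated on a hyperplane.

(b) A subsequence of $(\phi(z_i+r_i\,\cdot)-\phi(z_i))/r_i$ converges locally uniformly to a bi-Lipschitz map. Its gradient has zero oscillation on every ball, so it is an injective linear map $A$. The tangent is given by $d\nu=|Ah|^{-n-2s}dh$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:drift}]
Let $\tilde b$ be the drift of $\tilde J$. Since $s>\frac12$, the function $\int\min\{|x-y|,|x-y|^2\}J(x,dy)$ is bounded, and the same holds for $J_0$ and $\tilde J$. The drift of $J_0$ is zero, and
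\[
\zeta(x)\zeta(y)\,\delta\varphi=\delta(\zeta^2\varphi)-\delta\zeta\,\big((\zeta\varphi)(x)+(\zeta\varphi)(y)\big).
\]
It follows that
\begin{equation}\label{eq:btilde}
\tilde b-\zeta^2b\in L^\infty .
\end{equation}
So $\tilde b\in\cX$, and Theorem~\ref{th:global2} applies to $\tilde L$. If $u\in A^t_\loc$, it gives $\tilde Lw\in A^{t-2s}$, and then $\eta g\in A^{t-2s}$ by \eqref{eq:loc1}.

Conversely, let $g\in A^{t-2s}_\loc$. By Theorem~\ref{th:main}, $w\in B^\tau_{p,\infty}$ for all $\tau<1$. In view of \eqref{eq:loc1}, \eqref{eq:loc2} and Theorem~\ref{th:global2}, it remains to show that $\mathcal Cw\in A^{t-2s}$. By symmetry,
\[
\tilde L\eta-\nabla\eta\cdot\tilde b=2\int\big(\delta\eta-\nabla\eta(x)\cdot(x-y)\big)\tilde J(x,dy)\in L^\infty .
\]
With \eqref{eq:btilde} this gives $\tilde L\eta-\nabla\eta\cdot b\in L^\infty$, so $\tilde L\eta\in\cX$. For $v\in C_c^\infty$ we have $v(y)\delta\varphi-\varphi(y)\delta v=\delta(v\varphi)-(\varphi(x)+\varphi(y))\delta v$, and therefore
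\[
\mathcal Cv=v\,\tilde L\eta-2\int\delta\eta\,\delta v\,\tilde J(x,dy).
\]
For $2s-1<\tau<1$, Lemma~\ref{la:para} bounds the first term in $A^{t-2s}$, and Lemma~\ref{la:diff} bounds the second in $L^p$, by $C\|v\|_{B^\tau_{p,\infty}}$. The mollifications of $w$ converge to $w$ in $B^\tau_{p,\infty}$, since $w$ has higher smoothness. Together with \eqref{eq:loc3}, this gives $\mathcal Cw\in A^{t-2s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dini}\,\textup{(a)}]
Condition \eqref{eq:modulus} implies (V). The space $B^{1-2s}_{\infty,2}$ contains $L^\infty$, is stable under multiplication by test functions, and lies in the space $\cX$ of case (I). By Theorem~\ref{th:drift} and \eqref{eq:btilde}, it thus suffices to show that $\tilde b\in B^{1-2s}_{\infty,2}$.

Since $\omega(r)\ge\omega(1)\min\{r,1\}$, the coefficient of $\tilde J$ satisfies \eqref{eq:modulus} in all of $\R^n$. Put $\tilde b_j=P_j\tilde b$. Translating both variables in the definition of $\tilde b_j(z+a)$, we find
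\[
|\tilde b_j(z+a)-\tilde b_j(z)|\aleq\int\min\{1,2^j|h|\}\,\frac{\omega(|a|)+\omega(|h|)}{|h|^{n+2s-1}}\,dh .
\]
Now $\tilde b_j=\tilde P_j\tilde b_j$, the kernel of $\tilde P_j$ has mean zero for $j\ge2$, and $\omega(|a|)\le(1+2^j|a|)\omega(2^{-j})$. Hence
\[
2^{(1-2s)j}\|\tilde b_j\|_\infty\aleq\sum_{l\ge0}2^{-(2s-1)l}\omega(2^{l-j}),\qquad j\ge2 .
\]
By the square Dini condition, the $\ell^2$ norm of $(\omega(2^{l-j}))_{j\ge0}$ is $O(\sqrt{1+l})$. So the right side is square summable in $j$. The terms $j=0,1$ are bounded by \eqref{eq:bump}.
\end{proof}

\section{Counterexamples: Proof of Theorems~\ref{th:dini}\,(b) and~\ref{th:small}}\label{s:counter}

\begin{proof}[Proof of Theorem~\ref{th:dini}\,\textup{(b)}]
It suffices to treat $n=1$. Indeed, given $K$ and $u$ on the line, we take $K(x_1,y_1)$ and $u(x_1)$ in $\R^n$. The equation persists because $\int_{\R^{n-1}}|h|^{-n-2s}\,dh'=c|h_1|^{-1-2s}$.

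\emph{Step 1: the function $u$.} We will choose an integer $N\ge4$ in Step 2, and then a small $\theta\in(0,\frac16)$. Put $\omega_k=\omega(N^{-k})$. By concavity, $W_k=N^k\omega_k$ is nondecreasing. For $k\ge1$ let $\eps_k=\theta\omega_k$ if $\omega_{k-1}\le2\omega_k$, and $\eps_k=0$ otherwise. Then
\begin{equation}\label{eq:epsk}
\sum_k\eps_k^2=\infty,\qquad\eps_kN^k\le2\theta(W_k-W_{k-1}).
\end{equation}
The first claim follows from $\sum\omega_k^2=\infty$ and $\omega_k^2\le\theta^{-2}\eps_k^2+\frac14\omega_{k-1}^2$. The second holds because $W_k\ge2W_{k-1}$ when $\eps_k\ne0$. Define
\[
f_k(x)=x+\eps_kN^{-k}\sin(N^kx),\qquad F_0(x)=x,\qquad F_k=F_{k-1}\circ f_k .
\]
The Lipschitz constant $D_k$ of $\log F_k'$ satisfies $D_k\le(1+\eps_k)D_{k-1}+2\eps_kN^k$. If $D_{k-1}\le N^k$, the right side is at most $D_{k-1}+3\eps_kN^k$. By \eqref{eq:epsk} and induction,
\begin{equation}\label{eq:Dk}
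D_k\le6\theta N^k\omega_k,\qquad|\log F_k'-\log F_{k-1}'|\le3\eps_k .
\end{equation}
Since $|F_k-F_{k-1}|\le(1+\theta)^kN^{-k}$, the maps $F_k$ converge uniformly to a nondecreasing function $u$, and $u(x)-x$ is $2\pi$-periodic. For each $l$ we have $u=F_l\circ G_l$, where $|G_l(x)-x|\le\sum_{k>l}\eps_kN^{-k}\le\theta\omega_lN^{-l}$.

Let $\ell(h)$ be the least integer $l\ge0$ with $N^{-l}\le h$. The mean value theorem and \eqref{eq:Dk} give, with a constant depending on $N$,
\begin{equation}\label{eq:quot}
\frac{u(a')-u(a)}{a'-a}=F_l'(a)\big(1+O(\theta\omega_l)\big),\qquad l=\ell(|a'-a|).
\end{equation}
For $l=0$ we used $F_0'=1$. Thus $u$ is strictly increasing if $\theta$ is small. Since $\eps_k\to0$, we have $\|F_l'\|_\infty\le N^{o(l)}$, so $u\in C^\alpha_\loc$ for all $\alpha<1$.

\emph{Step 2: $u$ is singular.} Let $\eps_k\ne0$ and $I=2\pi N^{-k}[i,i+1]$ with $i\in\Z$, so that $f_k(I)=I$. Put $H=(F_{k-1}')^{1/2}$. By \eqref{eq:Dk} and $\omega_{k-1}\le2\omega_k$, the oscillation of $\log H$ on $I$ is at most $12\pi\eps_k/N$. From $\sqrt{1+a}\le1+\frac a2-\frac{a^2}{16}$ for $|a|\le\frac12$, the mean of $\sqrt{f_k'}-f_k'$ over $I$ is at most $-\eps_k^2/32$. Also $|\sqrt{f_k'}-f_k'|\le\eps_k$. Hence
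\[
\int_I\sqrt{F_k'}-\int_IH=\int_I(H\circ f_k)\big(\sqrt{f_k'}-f_k'\big)\le\Big(-\frac1{32}+\frac CN\Big)\eps_k^2\int_IH,
\]
with an absolute constant $C$. Fix $N\ge64C$. Summing over $I$ and using \eqref{eq:epsk}, we obtain
\[
\int_0^{2\pi}\sqrt{F_l'}\le2\pi\prod_{k\le l}(1-\eps_k^2/64)\to0 .
\]
By \eqref{eq:quot}, $F_l'\to u'$ wherever $u$ is differentiable. Fatou's lemma gives $u'=0$ a.e. As $u$ is strictly increasing, it is not absolutely continuous on any interval.

\emph{Step 3: the coefficient.} Set $K(x,x)=1$ and, for $x\ne y$,
\begin{equation}\label{eq:kernel}
K(x,y)=1+\frac{R(x,y)}{4-4^s},\qquad R(x,y)=\frac{u(2y-x)-3u(y)+3u(x)-u(2x-y)}{u(y)-u(x)} .
\end{equation}
This is symmetric. Fix $x<y$, and put $h=y-x$, $j=\ell(h)$, $\mu=F_j'(x)$ and $v(a)=(u(a)-\mu a)/(\mu h)$. We claim that
\begin{equation}\label{eq:v}
|v(a')-v(a)|\aleq\theta\,\omega(|a'-a|)\qquad\text{for }a,a'\in[x-3h,x+3h].
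\end{equation}
By subdividing we may assume $|a'-a|\le h$, so that $l=\ell(|a'-a|)\ge j$. By \eqref{eq:Dk}, $F_j'(a)=\mu(1+O(\theta\omega_j))$ and $F_k'(a)\aleq2^{k-j}\mu$ for $k\ge j$. Using \eqref{eq:Dk}, \eqref{eq:quot} and $\omega_k\le N^{l-k}\omega_l$, we get
\[
\Big|\frac{u(a')-u(a)}{a'-a}-\mu\Big|\aleq\theta\mu\sum_{k=j}^l2^{k-j}\omega_k\aleq\theta\mu N^{l-j}\omega_l .
\]
Since $N^{l-j}|a'-a|\le Nh$ and $\omega_l\le\omega(|a'-a|)$, this proves \eqref{eq:v}.

Let $\rho=|x-x'|+|y-y'|\le h/4$. The numerator of $R$ vanishes on affine functions, so
\[
R(x',y')=\frac{v(2y'-x')-3v(y')+3v(x')-v(2x'-y')}{(y'-x')/h+v(y')-v(x')} .
\]
By \eqref{eq:v}, the numerator is $O(\theta\omega(h))$ and differs from its value at $(x,y)$ by $O(\theta\omega(\rho))$. The denominator is at least $\frac12$ and differs from its value at $(x,y)$ by $O(\rho/h+\theta\omega(\rho))$. Since $\omega(h)\rho/h\le\omega(\rho)$,
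\[
|R(x,y)|\aleq\theta\omega(|x-y|),\qquad|R(x,y)-R(x',y')|\aleq\theta\omega(\rho).
\]
If $\rho>h/4$, then $|x-y|,|x'-y'|\le5\rho$, and the second bound follows from the first. For small $\theta$, $K$ therefore has the stated bounds and modulus.

\emph{Step 4: the equation.} By \eqref{eq:kernel},
\[
(4-4^s)K(x,x+h)\big(u(x+h)-u(x)\big)=u(x+2h)-u(x-h)+(1-4^s)\big(u(x+h)-u(x)\big).
\]
Let $I_\rho(x)=\int_{|h|>\rho}(u(x+h)-u(x))|h|^{-1-2s}dh$, which converges because $2s>1$. The integral of the right side above against $|h|^{-1-2s}$ over $|h|>\rho$ is
\[
4^sI_{2\rho}-I_\rho+(1-4^s)I_\rho=4^s(I_{2\rho}-I_\rho).
\]
For $\varphi\in C_c^\infty(\R)$ the integral $Lu[\varphi]$ converges absolutely. By symmetry it is therefore a constant times the limit, as $\rho\to0$, of
\[
\int\varphi\,(I_\rho-I_{2\rho})=\int u(x)\int_{\rho<|h|\le2\rho}\frac{\varphi(x+h)-\varphi(x)}{|h|^{1+2s}}\,dh\,dx=O(\rho^{2-2s}).
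\]
Hence $Lu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:small}]
Write $L_K$ for the operator with coefficient $K$, so that $L_1=c_0(-\Delta)^s$. Fix a ball $B$ containing the closed $1$-neighbourhood $\Gamma$ of $[0,2\pi]^n$. Call $(u,K)$ a \emph{smooth pair} if $u\in C_c^\infty(B)$, $K$ is symmetric, and $K-1\in C_c^\infty(\D\cap B^2)$. In that case $L_{K-1}$ is bounded on $L^\infty$.

We claim that, given a smooth pair and $\eps,M>0$, there are a smooth pair $(u',K')$ and $\mu\ge1$ such that
\begin{equation}\label{eq:step}
\begin{gathered}
\|K'-K\|_\infty\le2\eps,\qquad\|u'-u\|_{W^{s,2}}+\|L_{K'}u'-L_Ku\|_\infty\le2\eps,\\
\mu^{2s}|\widehat{u'}(\mu e_1)|>M,
\end{gathered}
\end{equation}
where $\hat u(\xi)=\int e^{-\mathrm ix\cdot\xi}u\,dx$. Granting this, start from $(0,1)$ and iterate with $M=1,2,\dots$. Let $\eps$ decrease so fast that all the strict inequalities obtained earlier survive in the limit, and that $|K-1|\le\frac12$. In the limit, $K$ is uniformly continuous, $u\in W^{s,2}$, $L_Ku$ is bounded and continuous, and $|\xi|^{2s}|\hat u(\xi)|$ is unbounded. The last property excludes $u\in B^{2s}_{1,\infty}$.

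\emph{Step 1.} We first make $\mathcal V(u)=\iint_{B^2}|\delta u|\,|x-y|^{-n-2s}dx\,dy$ as large as we wish, using at most $\eps$ of the error allowed in the second bound of \eqref{eq:step}. If $s=\frac12$, then $\mathcal V(u)=\infty$ for every nonzero $u\in C_c^\infty(B)$, so any small perturbation with $u\ne0$ will do. If $s<\frac12$, consider the classical complex Riesz product
\[
f(x)=\operatorname{Im}\prod_{k=1}^N\big(1+\mathrm iN^{-1/2}\cos(4^kx_1)\big).
\]
Then $|f|\le e^{1/2}$, $f$ has mean zero, and its Fourier coefficient at $4^k$ is $N^{-1/2}/2$. The periodic function $W=(-\Delta)^{-s}f$ is bounded independently of $N$. Let $w=\eta W$, where $\eta\in C_c^\infty(B)$ equals $1$ on $\Gamma$. Since $2s<1$,
\[
L_1w=c_0\eta f+2\int\delta\eta\,W(y)|x-y|^{-n-2s}dy
\]
is bounded independently of $N$. Hence so are $\|L_Kw\|_\infty$ and $\|w\|_{W^{s,2}}$.

On the other hand, let $1\le k\le N$, $4^{-k}\le h_1\le2\cdot4^{-k}$ and $|h|\le4^{1-k}$. The Fourier coefficient at $4^k$ shows that
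\[
\int_{[0,2\pi]^n}|W(x+h)-W(x)|\,dx\ge c\,4^{-2sk}N^{-1/2}.
\]
Integrating in $h$ and summing over $k$ gives $\mathcal V(w)\ge c\sqrt N$. We replace $u$ by $u+\theta w$, choosing first $\theta$ small and then $N$ large.

\emph{Step 2.} We may now assume $\eps\mathcal V(u)>2c_0M$. By approximating the sign of $\delta u$, we find an antisymmetric $\sigma\in C_c^\infty(\D\cap B^2)$ with $|\sigma|\le1$ such that
\[
a(x)=2\int\sigma(x,y)\,\delta u\,|x-y|^{-n-2s}dy\qquad\text{satisfies}\qquad\eps\int a>2c_0M .
\]
Note that $a\in C_c^\infty(B)$. Define the smooth pair
\[
K'=K+\eps\sigma(x,y)(\cos\mu x_1-\cos\mu y_1),\qquad u'=u-\frac{\eps}{c_0\mu^{2s}}\,a(x)\cos\mu x_1 .
\]
As $\mu\to\infty$ we have, uniformly in $x$,
\begin{gather*}
L_{K'-K}u=\eps a\cos\mu x_1+o(1),\qquad L_1(u'-u)=-\eps a\cos\mu x_1+o(1),\\
L_{K'-1}(u'-u)=o(1).
\end{gather*}
These follow, in turn, from integration by parts in $y_1$, from $\big||\xi\pm\mu e_1|^{2s}-\mu^{2s}\big|\le|\xi|^{2s}$, and from the fact that $L_{K'-1}$ is bounded on $L^\infty$ uniformly in $\mu$. The three terms add up to $L_{K'}u'-L_Ku$. Moreover $\|u'-u\|_{W^{s,2}}=O(\mu^{-s})$ and $\mu^{2s}\widehat{u'}(\mu e_1)\to-\frac{\eps}{2c_0}\int a$. Taking $\mu$ large proves \eqref{eq:step}.
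\end{proof}

\begin{thebibliography}{99}
\bibitem{AAN} A.~B. Aleksandrov, J.~M. Anderson, and A.~Nicolau. Inner functions, Bloch spaces and symmetric measures. \emph{Proc. London Math. Soc.} 79 (1999).
\bibitem{BDKL} A.~Kh. Balci, L.~Diening, M.~Kassmann, and H.-S. Lee. Nonlocal Meyers' example. arXiv:2505.07786.
\bibitem{Car} L.~Carleson. On mappings, conformal at the boundary. \emph{J. Analyse Math.} 19 (1967).
\bibitem{DJ} G.~David and J.-L. Journ\'e. A boundedness criterion for generalized Calder\'on--Zygmund operators. \emph{Ann. of Math.} 120 (1984).
\bibitem{DMN} C.~De Filippis, G.~Mingione, and S.~Nowak. Partial regularity in nonlocal systems I. arXiv:2501.08405.
\bibitem{DN} L.~Diening and S.~Nowak. Calder\'on--Zygmund estimates for the fractional $p$-Laplacian. arXiv:2303.02116.
\bibitem{DJK} H.~Dong, P.~Jung, and D.~Kim. Boundedness and $L_p$-estimates for non-local operators with square-Dini continuous coefficients. arXiv:2611.31039.
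\bibitem{DR} H.~Dong and J.~Ryu. $L_p$-estimates for nonlocal equations with general L\'evy measures. arXiv:2512.24704.
\bibitem{FMSY} M.~M. Fall, T.~Mengesha, A.~Schikorra, and S.~Yeepo. Calder\'on--Zygmund theory for non-convolution type nonlocal equations with continuous coefficient. \emph{Partial Differ. Equ. Appl.} 3 (2022).
\bibitem{FR} X.~Fern\'andez-Real and X.~Ros-Oton. Schauder and Cordes--Nirenberg estimates for nonlocal elliptic equations with singular kernels. arXiv:2308.11383.
\bibitem{FJ} M.~Frazier and B.~Jawerth. A discrete transform and decompositions of distribution spaces. \emph{J. Funct. Anal.} 93 (1990).
\bibitem{KNS} T.~Kuusi, S.~Nowak, and Y.~Sire. Gradient regularity and first-order potential estimates for a class of nonlocal equations. arXiv:2212.01950.
\bibitem{LWZ} Z.~Li, L.~Wang, and C.~Zhou. $H^{s,p}$ estimates for weak solutions of fractional nonlocal equations in divergence form. arXiv:2611.07606.
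\bibitem{Liu} C.~Liu. Failure of interior $L^p$ estimates for nonlocal elliptic equations with continuous kernels. Preprint, 2026; cited after \cite{DJK}.
\bibitem{MSY} T.~Mengesha, A.~Schikorra, and S.~Yeepo. Calderon--Zygmund type estimates for nonlocal PDE with H\"older continuous kernel. arXiv:2001.11944.
\bibitem{N1} S.~Nowak. Regularity theory for nonlocal equations with VMO coefficients. arXiv:2101.11690.
\bibitem{N2} S.~Nowak. Improved Sobolev regularity for linear nonlocal equations with VMO coefficients. arXiv:2108.02856.
\bibitem{RRS} V.~Rabinovich, S.~Roch, and B.~Silbermann. \emph{Limit Operators and Their Applications in Operator Theory}. Birkh\"auser, 2004.
\bibitem{RRT} J.~L. Rubio de Francia, F.~J. Ruiz, and J.~L. Torrea. Calder\'on--Zygmund theory for operator-valued kernels. \emph{Adv. Math.} 62 (1986).
\bibitem{RS} T.~Runst and W.~Sickel. \emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}. De Gruyter, 1996.
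\bibitem{Ryu} J.~Ryu. Sobolev regularity for nondivergence form nonlocal equations with irregular kernels. arXiv:2611.20875.
\bibitem{St} E.~M. Stein. \emph{Harmonic Analysis}. Princeton University Press, 1993.
\end{thebibliography}
\end{document}
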